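\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\def\e{\varepsilon}
\def\D{\Delta}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\sd{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Sparse graphs of prescribed asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph on $n$ vertices. The {\it asymmetry} of $G$ is the least number of edges
that must be added or deleted to give it a non-trivial automorphism. In 1963 Erd\H{o}s and
R\'enyi asked for the least number $C(n,k)$ of edges in a connected graph on $n$ vertices of
asymmetry $k$, and Shelah found a formula that is valid when $n$ is sufficiently large in terms
of $k$. We prove that for large $k$ the formula holds whenever $n\ge(\frac12+\e)k^2$. The
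exponent 2 is best possible, and so is the constant $\frac12$ under a conjecture of Erd\H{o}s on
graphs of girth five. We also determine $C(n,k)$ up to an error $O(n)+o(k^2)$ for all
$k\le(\frac12-\e)n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices. The {\it asymmetry} of $G$, written $A(G)$, is the
least number of additions and deletions of edges that turn $G$ into a graph with a non-trivial
automorphism. Denote by $F(n,k)$ the least number of edges in a graph on $n$ vertices of asymmetry
$k$, and by $C(n,k)$ the least number in a connected one (with value $\infty$ if there is no such
graph). Isolating two vertices creates an automorphism, so any two degrees sum to at least $A(G)$.
Hence $C(n,k)\ge F(n,k)\ge kn/4$.

These notions go back to Erd\H{o}s and R\'enyi \cite{ER}, who proved that $A(G)<n/2$ for every
$G$, and that $A(G)=(\frac12-o(1))n$ for almost every $G$. They raised the problem of determining
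$C(n,k)$, solved it for $k=1$, and gave lower bounds for $k=2,3$. Shelah \cite{Sh} solved the
problem when $n$ is sufficiently large in terms of $k$. To state the answer, put
\begin{equation}\label{defE}
d=\left\lceil \frac k2\right\rceil+1,\qquad
z=\begin{cases}0,& k\hbox{ even},\\ \lfloor n/d\rfloor,& k \hbox{ odd},\end{cases}
\qquad E(n,k)=\left\lceil\frac{dn-z}{2}\right\rceil .
\end{equation}
For $k\ge3$ and large $n$, Shelah's formula is $F(n,k)=C(n,k)=E(n,k)$. This leaves two questions:
how large $n$ has to be, and what happens when $n$ is smaller.

Our first result locates the threshold for the formula to within a factor $2+o(1)$.

\begin{theorem}\label{main}
Let $\e>0$. There is a constant $k_0=k_0(\e)$ such that the following hold for all $k\ge k_0$.
\begin{itemize}
\item[{\rm (i)}] If $n\ge(\frac12+\e)k^2$, then $F(n,k)=C(n,k)=E(n,k)$.
\item[{\rm (ii)}] If $F(n,k)$ or $C(n,k)$ equals $E(n,k)$, then there is a graph on $n-1$
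vertices with girth at least $5$ and minimum degree at least $\frac k2-1$. In particular,
$n>\frac14(k-2)^2$.
\end{itemize}
\end{theorem}

Erd\H{o}s \cite{E} conjectured that a graph on $n$ vertices of girth at least 5 has at most
$(1+o(1))(n/2)^{3/2}$ edges. By (ii), any reduction of the constant $\frac12$ in (i) would
contradict this conjecture.

Our second result covers the whole range of $k$ up to $(\frac12-\e)n$. Define
\[
\Phi(n,k)=\frac{n^2}{4}\left(1-\sqrt{1-\frac{2k}{n}}\right).
\]

\begin{theorem}\label{all}
Let $\e>0$. There is a constant $c=c(\e)$ such that for all $n\ge c$ and
$3\le k\le(\frac12-\e)n$,
\[
\Phi(n,k)\le F(n,k)\le C(n,k)\le \Phi(n,k)+\e k^2+cn .
\]
\end{theorem}

For example, if $k/\sqrt n\to\infty$ and $k/n\to0$, then
$C(n,k)=\frac14kn+(\frac18+o(1))k^2$. So the excess over the trivial bound $kn/4$ changes from
order $n$ to order $k^2$ as $k$ passes $\sqrt n$. We do not determine the exact value of $C(n,k)$
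outside the range of Theorem \ref{main}(i).

The lower bounds come from degree counts of the kind used in \cite{ER,Sh}, and the new content is
in the upper bounds. For these we sum, over the permutations of prime order, the probability of
being nearly an automorphism of a random graph. This method is used in \cite{ER}, and by Kim,
Sudakov and Vu \cite{KSV} for sparse and regular random graphs. Here the usual models are not
enough: near the threshold, the graph must have girth at least 5, exactly prescribed degrees, and
almost the density of the incidence graph of a projective plane.

\section{Preliminary lemmas}

All graphs have vertex set $V$ of size $n$ unless stated otherwise, and we identify a graph with
its set of edges. Logarithms are natural. We use the Chernoff bounds and the expander mixing lemma
freely (see \cite{AS}).

For distinct vertices $u,v$, the {\it codegree} $\lambda(u,v)$ is the number of their common
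neighbours, and $a(u,v)$ is 1 or 0 according as they are adjacent or not. The number of other
vertices adjacent to exactly one of them is
\begin{equation}\label{delta}
\D(u,v)=\deg u+\deg v-2\lambda(u,v)-2a(u,v).
\end{equation}
Deleting $\D(u,v)$ edges makes the transposition $(u\,v)$ an automorphism, so $A(G)\le\D(u,v)$.

Fix $k\ge3$. Call a permutation $\pi$ of $V$ {\it close} for $G$ if it has prime order, it moves
more than $k/3$ vertices, and fewer than $k$ edges $e\in G$ have $e^\pi\notin G$. Say that a pair
$e$ of vertices is {\it split} if exactly one of $e,e^\pi$ lies in $G$. The number of split pairs
is twice the number of edges $e$ with $e^\pi\notin G$. Hence if $\pi$ is close and moves $s$
vertices, then
\begin{equation}\label{split}
\hbox{fewer than $6s$ pairs are split.}
\end{equation}
Note also that at most $n^s$ permutations move exactly $s$ vertices.

\begin{lem}\label{crit}
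Let $G$ be a connected graph with $\D(u,v)\ge k$ for all $u\ne v$, and suppose that no permutation
is close for $G$. Then $C(n,j)\le|G|$ for $3\le j\le k$.
\end{lem}

\begin{proof}
We first show that $A(G)\ge k$. Suppose that $G\sd D$ has an automorphism $\pi$ of prime order,
moving $s$ vertices. Then $G\sd G^\pi=D\sd D^\pi$, so at most $|D|$ edges of $G$ are mapped
outside $G$. If $s>k/3$, this gives $|D|\ge k$.

Assume then that $s\le k/3$. If a fixed vertex $w$ is adjacent in $G$ to some but not all vertices
of a cycle of $\pi$, then $D$ contains a pair joining $w$ to that cycle. For $\pi=(u\,v)$ this
gives $|D|\ge\D(u,v)\ge k$. If $\pi$ has two 2-cycles, it gives $|D|\ge2(k-s)\ge k$. Otherwise
choose three vertices in one cycle. A fixed vertex distinguishes at most two of the three pairs
among them, so $|D|\ge\frac32(k-s)\ge k$.

Now delete the edges outside a spanning tree of $G$, one at a time. Each deletion changes the
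asymmetry by at most 1, and the tree has asymmetry at most 2, as it has two leaves. So some graph
in the sequence has asymmetry $j$.
\end{proof}

\begin{lem}\label{supp}
Let $G$ have all codegrees at most $\lambda$, where $\lambda\ge1$, and minimum degree at least
$\delta\ge\lambda+4$. Let $\pi$ be close for $G$, with support $S$ of size $s$. Then at most
$(\lambda+3)s$ edges join $S$ to $V\setminus S$, and $s\ge(\delta-\lambda-4)^2/\lambda$.
\end{lem}

\begin{proof}
An edge $vw$ with $v\in S$, $w\notin S$ is mapped to an edge only if $w$ is a common neighbour of
$v$ and $v^\pi$. So there are at most $\lambda s+k\le(\lambda+3)s$ such edges, and the graph
induced on $S$ has average degree $x\ge\delta-\lambda-3$. Counting its paths of length two gives
$s\binom x2\le\lambda\binom s2$, whence $(x-1)^2\le\lambda s$.
\end{proof}

An {\it $f$-factor} of a graph is a spanning subgraph in which each vertex $v$ has degree $f(v)$.
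We write $f(S)=\sum_{v\in S}f(v)$, and $e(S,T)$ for the number of edges between $S$ and $T$.

\begin{lem}\label{factor}
Let $0<\beta<1$ and $\gamma=\beta/18$. Let $H$ be a bipartite graph with parts $P,L$ of size at
most $\nu$ and minimum degree at least $(1-\gamma)p$, such that
\[
e(S,T)\le\frac p\nu|S||T|+\gamma p\sqrt{|S||T|}\quad\hbox{for all }S\subseteq P,\ T\subseteq L.
\]
Let $0<D\le(1-\beta)p$, and let $f$ be an integer-valued function with $f(P)=f(L)$ and
$|f(v)-D|\le\gamma D$ for all $v$. Then $H$ has an $f$-factor.
\end{lem}

\begin{proof}
By the max-flow min-cut theorem, it is enough to show that $e(S,T)\ge f(S)+f(T)-f(L)$ for all
$S,T$. By symmetry we may assume $|S|\le|T|$. Put $U=L\setminus T$. The right hand side is
$f(S)-f(U)$, and we may assume that it is positive. Then $|U|\le2|S|\le2|T|$, so
$y=1-|U|/\nu\ge\frac13$. Now
\[
e(S,T)\ge(1-\gamma)p|S|-e(S,U)\ge p|S|(y-3\gamma),
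\]
while, as $|S|\le\nu$,
\[
f(S)-f(U)\le D(|S|-|U|)+3\gamma D|S|\le(1-\beta)p|S|(y+3\gamma).
\]
Since $\beta y\ge6\gamma$, the result follows.
\end{proof}

The last lemma of this section is the lower bound in Shelah's formula. We include a proof because
we need the case of equality.

\begin{lem}\label{lower}
Let $k\ge13$ and $A(G)\ge k$. Then $|G|\ge E(n,k)$. If equality holds, then deleting a suitable
vertex of $G$ leaves a graph of girth at least $5$ and minimum degree at least $d-2$.
\end{lem}

\begin{proof}
Put $x_v=\deg v-d$ and $X=\sum_vx_v$, so that $2|G|=dn+X$. Let $\kappa=2d-k$, which is 2 for even
$k$ and 3 for odd $k$. By (\ref{delta}),
\begin{equation}\label{xs}
x_u+x_v\ge2\lambda(u,v)+2a(u,v)-\kappa\qquad(u\ne v).
\end{equation}
Also $d\ge8$ and $n\ge k+2\ge2d-1$. Suppose that $|G|\le E(n,k)$, so that $X\le1-z$.

If $x_u<-\kappa$ for some $u$, then $x_v\ge1$ for all other $v$, and $X\ge n-1-d>1$. Hence
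$x_v\ge-3$ for all $v$. Call $u$ {\it low} if $x_u<0$. By (\ref{xs}), the closed neighbourhoods of
the low vertices are pairwise disjoint. If $x_u\le1-\kappa$, then every neighbour $v$ of $u$ has
$x_v\ge1$, so the closed neighbourhood of $u$ contributes at least $d-6\ge2$ to $X$. Any other
low vertex has $x_u=-1$, and can occur only when $k$ is odd. Its closed neighbourhood has size $d$
and contributes at least $-1$. There are at most $z$ low vertices of this second kind.

It follows that $X\ge-z$, and so $|G|=E(n,k)$. Since $X\le1-z$, it also follows that there are no
low vertices of the first kind, and that at most one vertex has degree greater than $d$. Delete
this vertex, or any vertex if there is none. By (\ref{xs}), the remaining pairs satisfy
$\lambda(u,v)+a(u,v)\le1$, so no cycle of length 3 or 4 remains.
\end{proof}

\section{Some graphs of girth at least five}

Let $d$ and $z$ be as in (\ref{defE}). Call a graph {\it admissible} if
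\begin{itemize}
\item[(a)] it is connected and has girth at least 5;
\item[(b)] it has $z$ vertices of degree $d-1$, called {\it centres}, whose closed neighbourhoods
are pairwise disjoint;
\item[(c)] all other vertices have degree $d$, except that one has degree $d+1$ if $dn-z$ is odd.
\end{itemize}
This section is devoted to the following existence result.

\begin{thm}\label{adm}
Let $\e>0$. If $k$ is sufficiently large and $n\ge(\frac12+\e)k^2$, then there is an admissible
graph for which no permutation is close.
\end{thm}

Throughout the section $\e$ is fixed, and $o(1)$ refers to $k\to\infty$, uniformly in $n$. We use
different random graphs according as $d\le n^{0.3}$ or $d>n^{0.3}$. The next observation serves
in both cases.

\begin{lem}\label{few}
Let $\pi$ be close for an admissible graph, with support $S$ of size $s$. Then $s\ge(d-6)^2$, and
$S$ contains at most $5s/(d-1)$ centres.
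\end{lem}

\begin{proof}
Apply Lemma \ref{supp} with $\lambda=1$ and $\delta=d-1$. Of the edges at the centres in $S$, at
most $4s$ leave $S$, and by (b) at most $s$ lie within $S$.
\end{proof}

\subsection{Proof of Theorem \ref{adm} for $d\le n^{0.3}$}

Take $z$ disjoint stars in $V$, each with $d-1$ leaves. Add a path whose vertices are one leaf of
each star and all the vertices outside the stars. This gives a spanning tree $J$, in which all
vertices except the centres of the stars have degree at most 3. Prescribe degrees $g(v)$ as in (b)
and (c); their sum is even. Let $\mathcal G$ be the set of graphs of girth at least 5 that contain
$J$ and have degrees $g(v)$. All of these are admissible.

We use the following exchange, which comes from \cite{ES}. Let $G$ have girth at least 5, and let
$u,v$ be vertices, possibly equal. Call an edge $xy$ {\it remote} if $x$ and $y$ have distance at
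least 4 from both $u$ and $v$. Replacing a remote edge $xy$ by $ux$ and $vy$ keeps the girth at
least 5. Indeed, a new cycle contains a path in $G-xy$ from $\{x,y\}$ to $\{u,v\}$ or from $x$ to
$y$, and such a path has length at least 4. If all degrees are at most $d+1$, then only
$O(d^3)=o(n)$ vertices are within distance 3 of $u$ or $v$, so all but $o(dn)$ edges are remote.

\begin{lem}\label{spread}
The set $\mathcal G$ is non-empty. If $G\in\mathcal G$ is chosen uniformly, and $B$ is a set of at
most $6n$ pairs disjoint from $J$, then $\Pr(B\subseteq G)\le(3d/n)^{|B|}$.
\end{lem}

\begin{proof}
Among the graphs containing $J$ with girth at least 5 and $\deg v\le g(v)$ for all $v$, take one
with the most edges. Suppose that $\deg u<g(u)$ for some $u$. By parity there is a second such
vertex $v$, or else $\deg u\le g(u)-2$, in which case we put $v=u$. By maximality, every vertex
$w$ at distance at least 4 from $u$ has degree $g(w)$. So there are $(1-o(1))dn/2$ edges, and
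some edge outside $J$ is remote. The exchange now increases the number of edges, a contradiction.
Hence $\mathcal G\ne\emptyset$.

The second assertion is a switching argument, as in \cite{McK}. By induction it is enough to show
that, for $uv\in B$ and $B'=B\setminus\{uv\}$, a proportion at most $3d/n$ of the members of
$\mathcal G$ containing $B'$ also contain $uv$. Given $G\in\mathcal G$ containing $B$, there are
at least $dn/2$ ordered pairs $(x,y)$ such that $xy$ is a remote edge outside $J\cup B$. For each
of them, replacing $uv,xy$ by $ux,vy$ gives a member of $\mathcal G$ containing $B'$. Any graph
arises in this way at most $(d+1)^2$ times, since $x$ and $y$ are among its neighbours of $u$ and
$v$. The proportion is therefore at most $2(d+1)^2/(dn)\le3d/n$.
\end{proof}

Suppose that $\pi$ is close for $G\in\mathcal G$, with support $S$ of size $s$. At least
$(d-1)s/2$ edges $e$ of $G$ meet $S$. By Lemma \ref{few}, at most $8s$ edges of $J$ meet $S$, so
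at most $16s$ of the edges $e$ have $e\in J$ or $e^\pi\in J$. At most $s/2$ have $e^\pi=e$, and at
most $3s$ have $e^\pi\notin G$. For large $d$ this leaves at least $9s$ edges. From them we can
choose greedily $e_1,\ldots,e_{3s}$ so that the $6s$ pairs $e_i,e_i^\pi$ are distinct. All these
pairs lie in $G\setminus J$.

Given $\pi$, the set $\{e_1,\ldots,e_{3s}\}$ can be chosen in at most $\binom{sn}{3s}\le n^{3s}$
ways. By Lemma \ref{spread}, the probability that some permutation is close for $G$ is at most
\[
\sum_{s\ge2}n^s\,n^{3s}\left(\frac{3d}n\right)^{6s}\le\sum_{s\ge2}\left(729\,n^{-0.2}\right)^s<1.
\]
This proves Theorem \ref{adm} in the first case.

\subsection{Proof of Theorem \ref{adm} for $d>n^{0.3}$}

We start from the incidence graph of an affine plane with one parallel class removed. Adding edges
within the classes of such a graph is a known way to construct graphs of girth 5 (see for example
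\cite{AABL}). We need in addition to obtain every value of $n$, to place the centres, and to leave
room for random choices.

Let $p$ be the least prime greater than $\sqrt{n/2}$, so $p=(1+o(1))\sqrt{n/2}$. By the hypothesis
on $n$, there is $\beta=\beta(\e)>0$ such that
\begin{equation}\label{room}
d\le(1-\beta)p.
\end{equation}
Identify $\F_p$ with $\{0,\ldots,p-1\}$. Join the {\it point} $(x,y)\in\F_p^2$ to the {\it line}
$[a,b]\in\F_p^2$ when $y=ax+b$. A {\it class} consists of all the points, or all the lines, with
a given first coordinate. Each vertex has exactly one neighbour in each class on the opposite
side. Two vertices on the same side have no common neighbour if they are in the same class, and
exactly one otherwise. Hence the singular values of the incidence matrix are $p$ (once),
$\sqrt p$ and 0, and the mixing lemma gives
\begin{equation}\label{mix}
e(S,T)\le\frac{|S||T|}p+\sqrt{p|S||T|}.
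\end{equation}

Put $N=n-z$. Let $H$ be the subgraph induced on the first $\lceil N/2\rceil$ points and the first
$\lfloor N/2\rfloor$ lines in lexicographic order. Write $X_0,\ldots,X_m$ and $Y_0,\ldots,Y_m$ for
its classes of points and of lines, where $m=\lfloor N/(2p)\rfloor=(1-o(1))p$. All have size $p$,
except that $X_m$ and $Y_m$ may be smaller or empty. The set $V$ consists of the vertices of $H$
and $z$ centres. Prescribe degrees $g(v)$ as in (b) and (c), and put $r=\lceil\log^2n\rceil$.

\medskip
\noindent{\bf Step 1: the centres.} Let $h=\lfloor m/3\rfloor$, and arrange the classes in the
order
\[
X_m,\ Y_h,\ X_{2h},\ Y_{h+1},\ X_{2h+1},\ \ldots,\ Y_{h+m-1},\ X_{2h+m-1},\ Y_m,
\]
where all subscripts except the first and last are reduced modulo $m$. The subscripts of
consecutive classes differ by at least $h-1>3r+5$. Let $H'$ be obtained from $H$ by deleting all
edges between consecutive classes.

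List the vertices of $H$ class by class in this order. Choose $z$ disjoint intervals of length
$d-1$ in the list, which is possible as $z(d-1)\le N$, and join each to its own centre. Let $K$ be
the resulting union of stars. Since $p>d$, each interval lies in one class or in two consecutive
classes.

\medskip
\noindent{\bf Step 2: balancing the sides.} The sums of $g(v)-\deg_Kv$ over the points and over
the lines have even total, so they differ by an even number $2\mu\ge0$. For even $k$ we have
$2\mu\le d+1$. For odd $k$, fewer than $d$ vertices of $H$ lie outside the intervals, so
$2\mu\le2d-1$. Thus $\mu\le d\le m$. On the side with the larger sum choose $\mu$ classes of size
$p$, and in each of them join two vertices that do not lie in a common interval. Call this
matching $M$. The sums of $g(v)-\deg_{K\cup M}v$ over the two sides are now equal.

\begin{lem}\label{girth}
The graph $H'\cup K\cup M$ has girth at least $5$.
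\end{lem}

\begin{proof}
Consider a cycle of length 3 or 4, and suppose first that it contains no centre. As $H$ has no
such cycles, it uses an edge of $M$. It cannot use two, since all four vertices would then lie on
one side. So the two ends of its edge in $M$ have a common neighbour in $H$. This is impossible,
as they lie in the same class.

Suppose now that the cycle contains a centre, with neighbours $u,v$ on the cycle. These lie in a
common interval, so they are not adjacent. Thus the cycle has a fourth vertex $w$, which is not a
centre because the intervals are disjoint. The edges $wu,wv$ are not both in $M$. They are not
both in $H'$, since $u,v$ would then be on the same side, and hence in the same class. So we may
take $wu\in M$ and $wv\in H'$. But then $w$ is in the class of $u$, and $wv$ joins two consecutive
classes, a contradiction.
\end{proof}

\noindent{\bf Step 3: connectivity.} Let $J$ consist of the edges of $H$ between $X_x$ and $Y_a$
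with $|x-a|\le1$. The paths $(0,y),[0,y],(1,y),[1,y-1],(0,y-1)$ show that $J$ is connected on
$X_0\cup X_1\cup Y_0\cup Y_1$. Every other vertex of $H$ has a neighbour in $J$ in a class with
smaller subscript. So $J$ is a connected spanning subgraph of $H'$, of maximum degree at most 3.

\medskip
\noindent{\bf Step 4: the switches.} Let $0\le i,j<\lfloor m/3\rfloor$ with $2\le|i-j|\le r+1$,
and put $x_t=3i+t$, $a_t=3j+t$ for $t=0,1,2$. The edges between $X_{x_t}$ and $Y_{a_u}$ with
$t\ne u$ form a 2-regular graph. Start at a point of $X_{x_0}$ and follow it through the classes
$Y_{a_1},X_{x_2},Y_{a_0},X_{x_1},Y_{a_2}$ back to $X_{x_0}$. The second coordinate changes by
\[
a_1(x_2-x_0)+a_0(x_1-x_2)+a_2(x_0-x_1)=2a_1-a_0-a_2=0.
\]
Hence this graph consists of $p$ disjoint hexagons. Call these hexagons, for all such $i,j$, the
{\it switches}. Their edges have $4\le|x-a|\le3r+5$, so the switches are edge-disjoint subgraphs
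of $H'\setminus J$. Every vertex lies in at most $2r$ switches, and all but at most $6p$ vertices
of $H$ lie in at least $r$.

Two distinct vertices lie in at most one common switch. For if they are on opposite sides, they
determine $i$ and $j$; and if they are on the same side, the switch must contain the unique path
of length two between them in $H$.

\medskip
\noindent{\bf Step 5: the remaining edges.} Let $H''$ be obtained from $H'$ by deleting all edges
with $|x-a|\le3r+5$. Its minimum degree is $m-O(r)=(1-o(1))p$. For a vertex $v$ of $H$ lying in
$\sigma(v)$ switches, define
\[
f(v)=g(v)-\deg_{K\cup M\cup J}v-\sigma(v).
\]
Then $f(v)=d-O(r)=(1+o(1))d$, and by Step 2 the sums of $f$ over the two sides are equal. By
(\ref{room}), (\ref{mix}) and Lemma \ref{factor} with $\nu=p^2$, the graph $H''$ has an
$f$-factor. Fix one, say $W$.

Define the random graph $G$ to be the union of $K$, $M$, $J$, $W$ and one of the two perfect
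matchings of each switch, these being chosen by independent fair coins. By Lemma \ref{girth} and
Step 3, every outcome is admissible.

\begin{lem}\label{coins}
A permutation moving $s$ vertices is close for $G$ with probability at most $n^{-2s}$.
\end{lem}

\begin{proof}
Let $\pi$ have support $S$ of size $s$. We may assume that $\pi$ is close for some outcome. By
Lemma \ref{few}, $S$ contains $o(s)$ centres, and $s\ge(d-6)^2\ge\frac12n^{0.6}$, so $p=o(s)$.
Therefore at least $s/2$ vertices $v\in S$ lie in $r$ or more switches. For each such $v$, at
least $r-1$ switches contain $v$ but not $v^\pi$. Hence there are at least $(r-1)s/12$ switches
$Q$ having an edge $e_Q$ with $e_Q^\pi\notin Q$.

Among these switches, draw an arc from $Q$ to $Q'$ if $e_Q^\pi\in Q'$. All out-degrees are at most
1, so the underlying graph is 3-colourable, and has an independent set $\mathcal I$ of size
$t\ge(r-1)s/36$. Condition on the coins of all switches outside $\mathcal I$. This decides, for
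each $Q\in\mathcal I$, whether $e_Q^\pi\in G$. The pairs $e_Q$ with $Q\in\mathcal I$ are then
split independently, each with probability $\frac12$. The probability that fewer than $t/4$ are
split is at most $\exp(-t/8)\le n^{-2s}$. As $t/4\ge6s$, the lemma follows from (\ref{split}).
\end{proof}

By Lemma \ref{coins}, the probability that some permutation is close for $G$ is at most
$\sum_{s\ge2}n^{-s}<1$. Theorem \ref{adm} is now proved in both cases.

\section{Proof of Theorem \ref{main}}

Let $G$ be the graph given by Theorem \ref{adm}. It has $E(n,k)$ edges. Since its girth is at
least 5, we have $\lambda(u,v)+a(u,v)\le1$ for all $u\ne v$. By (\ref{delta}),
$\D(u,v)\ge2d-2\ge k$ if neither vertex is a centre. If exactly one is a centre, then $k$ is odd
and $\D(u,v)\ge2d-3=k$. If both are centres, then $\D(u,v)=2d-2$ by (b). Hence Lemma \ref{crit}
gives
\begin{equation}\label{mono}
C(n,j)\le E(n,k)\qquad(3\le j\le k).
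\end{equation}
On the other hand, $E(n,k)\le F(n,k)\le C(n,k)$ by Lemma \ref{lower}. This proves (i).

The first assertion of (ii) is the case of equality in Lemma \ref{lower}. The second follows
because a graph of girth at least 5 and minimum degree $\delta$ has at least $\delta^2+1$
vertices. \qed

\section{Proof of Theorem \ref{all}}

In this section $\e<\frac12$ is fixed, $o(1)$ refers to $n\to\infty$, and implied constants may
depend on $\e$. Let $\delta_0$ be the smaller root of $x-x^2/n=k/2$. Then $k/2\le\delta_0\le k$,
and
\begin{equation}\label{phi}
\Phi(n,k)=\frac{n\delta_0}2\ge\frac{kn}4+\frac{k^2}8.
\end{equation}

\begin{lem}\label{avg}
We have $F(n,k)\ge\Phi(n,k)$.
\end{lem}

\begin{proof}
We use the averaging argument of \cite{ER}. If $A(G)=k$ and $G$ has average degree $x$, then
\[
k\binom n2\le\sum_{\{u,v\}}\D(u,v)=\sum_w\deg w\,(n-1-\deg w)\le nx(n-1-x).
\]
Hence $k/2\le x-x^2/n$, and so $x\ge\delta_0$.
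\end{proof}

Suppose that $k\le\sqrt n$. Apply (\ref{mono}) with $\frac12$ in place of $\e$ and
$\max(k,k_0(\frac12))$ in place of $k$. This gives $C(n,k)\le kn/4+O(n)$, as required by
(\ref{phi}). So assume from now on that $k>\sqrt n$.

Fix a Hamilton cycle $J$ on $V$. Let $R$ be the random graph containing each pair outside $J$
independently with probability $\theta=200\log n/n$. With probability $1-o(1)$,
\begin{equation}\label{degR}
\deg_Rv\le400\log n\quad\hbox{for all }v.
\end{equation}

\begin{lem}\label{flip}
Let $G_0$ be any fixed graph on $V$. A permutation moving $s$ vertices is close for $G_0\sd R$
with probability at most $n^{-2s}$.
\end{lem}

\begin{proof}
Let $\pi$ be the permutation. At least $s(n-1)/2$ pairs $e$ meet its support. Of these, at most
$s/2$ have $e^\pi=e$, and at most $4s$ have $e\in J$ or $e^\pi\in J$. This leaves at least $sn/3$
pairs, from which we can choose at least $sn/9$ so that the sets $\{e,e^\pi\}$ are disjoint. The
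chosen pairs are split independently, each with probability at least $2\theta(1-\theta)\ge\theta$.
The expected number split is therefore $\mu\ge22s\log n$. The probability that fewer than $\mu/2$
are split is at most $\exp(-\mu/8)\le n^{-2s}$. Now use (\ref{split}).
\end{proof}

\begin{lem}\label{middle}
If $\sqrt n<k\le\sqrt n\log n$, then $C(n,k)\le\frac14kn+\frac18(1+\e)k^2+O(n)$.
\end{lem}

\begin{proof}
We use a variant of F\"uredi's graphs of bounded codegree \cite{Fu}, built from the Sidon set in
\cite{Ru}. Put $t=\lceil(1+\e)k^2/(4n)\rceil$, so $t\le\log^2n$. The Siegel--Walfisz theorem
\cite[Chapter 22]{Dav} implies that, uniformly for $t\le\log^3x$, there is a prime congruent to 1
modulo $t$ between $x$ and $(1+o(1))x$. So there is a prime $q\equiv1\pmod t$ for which
$\nu=q(q-1)/t$ satisfies $n\le\nu=(1+o(1))n$. Note that $q\ge\frac12k\sqrt{1+\e}$.

Let $U$ be the subgroup of order $t$ in $\F_q^*$. Consider the group
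$\Gamma=\F_q\times(\F_q^*/U)$ of order $\nu$, written additively, and its subset
$T=\{(x,xU):x\in\F_q^*\}$. Join distinct elements of $\Gamma$ when their sum lies in $T$. Distinct
$x,y\in\F_q^*$ are determined by $x-y$ and $x/y$, so all codegrees are at most $t$. The sum of a
non-trivial character of $\Gamma$ over $T$ is a Gauss sum, of absolute value at most $\sqrt q$.
Each vertex has degree at least $q-2$, and has at most $t$ neighbours in each coset of
$\F_q\times1$. Deleting $\nu-n$ vertices from as few cosets as possible therefore leaves a graph
$H$ on $n$ vertices with minimum degree $(1-o(1))q$. Identify its vertex set with $V$.

Put $D=\lceil k/2\rceil+t+24$, and let $\rho=(\rho_v)_{v\in V}$ be a sequence of integers between
0 and $400\log n$. By the mixing lemma, Lemma \ref{factor} applies to the bipartite double cover
of $H$, with $p=q-1$ and $f=D-\rho_v$ on both copies of $v$. Averaging the factor over the two
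lifts of each edge gives weights $0,\frac12,1$ on the edges of $H$, with sum $D-\rho_v$ at $v$.
The edges of weight $\frac12$ form a graph with even degrees. Keep the edges of weight 1, and
alternate edges along an Euler tour of each component of that graph. This gives a subgraph
$H_\rho$ of $H$ in which the degree of each $v$ is within 1 of $D-\rho_v$. Fix one for each
$\rho$.

With probability $1-o(1)$, the graph $R$ satisfies (\ref{degR}) and the following conditions.
\begin{itemize}
\item[(1)] For all $u,v$ (possibly equal), at most 4 neighbours of $u$ in $R$ are neighbours of
$v$ in $H$.
\item[(2)] All codegrees in $R$ are at most 2.
\item[(3)] For every $\rho$, no permutation moving at least $n/70$ vertices is close for
$(H_\rho\cup J)\sd R$.
\end{itemize}
Indeed, (1) and (2) fail with probability at most $n^2(q\theta)^5$ and $n^2(n\theta^2)^3$
respectively. By Lemma \ref{flip}, (3) fails with probability at most
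$(400\log n+1)^n\sum_{s\ge n/70}n^{-s}$. All three bounds tend to 0.

Fix such an $R$, let $\rho$ be its degree sequence, and put $G=(H_\rho\cup J)\sd R$. Then $G$
contains $J$, so it is connected. By (1) its degrees lie between $D-9$ and $D+3$, and by (1) and
(2) its codegrees are at most $t+14$. Hence $\D(u,v)\ge2D-2t-48\ge k$ for all $u\ne v$. As
$k^2>n$, we have $t+14\le62k^2/(4n)$. So by Lemma \ref{supp}, a permutation that is close for $G$
moves at least
\[
\frac{(k/2-3)^2}{t+14}\ge\frac n{70}
\]
vertices, and by (3) there is no such permutation. Lemma \ref{crit} now gives
$C(n,k)\le n(D+3)/2$, which is the required bound.
\end{proof}

One range of $k$ remains.

\begin{lem}\label{top}
If $\sqrt n\log n<k\le(\frac12-\e)n$, then $C(n,k)\le\Phi(n,k)+O(k\sqrt{n\log n})$.
\end{lem}

\begin{proof}
Put $\eta=k\sqrt{(\log n)/n}$, so that $\log n=o(\eta)$ and $\eta=o(k)$. Let $D$ be the least even
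integer with $D\ge\delta_0+c_1\eta$, where $c_1=c_1(\e)$ will be chosen below. For large $n$ we
have $D\le2k$, and the derivative of $x-x^2/n$ is at least $\sqrt\e$ on $[\delta_0,D]$. Hence
\begin{equation}\label{gain}
D-\frac{D^2}n\ge\frac k2+c_1\sqrt\e\,\eta.
\end{equation}

We claim that there is a $D$-regular graph $H$ on $V$ with all codegrees at most $D^2/n+c_2\eta$,
for an absolute constant $c_2$. Identify $V$ with $\Z/n\Z$, and let $\ell=\lfloor(n-1)/2\rfloor$.
Select each of the sets $\{a,-a\}$ with $1\le a\le\ell$ independently with probability
$D/(2\ell)$, let $T$ be the union of those selected, and let $H$ be the Cayley graph of $T$. The
most likely value of $|T|$ is $D$, so $|T|=D$ with probability at least $1/n$. For $x\ne0$, the
codegree of $0$ and $x$ is the number of $a$ with $a,a-x\in T$. Set aside the at most two values
with $2a=x$. The other indicator variables have total expectation at most $D^2/n+O(1)$. Each
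depends on at most two selections, and each selection affects at most four of them. So they can
be partitioned into seven families of mutually independent variables. If $c_2$ is large enough,
the Chernoff bound shows that the sum over one family exceeds its expectation by more than
$c_2\eta/8$ with probability at most $n^{-3}$. Since $7n\cdot n^{-3}<1/n$, the claim follows.

By Lemma \ref{flip}, we can choose $R$ satisfying (\ref{degR}) so that no permutation is close for
the connected graph $G=(H\cup J)\sd R$. Passing from $H$ to $G$ changes each $\D(u,v)$ by
$O(\log n)$. So by (\ref{delta}) and (\ref{gain}), in $G$ we have
\[
\D(u,v)\ge k+2(c_1\sqrt\e-c_2)\eta-O(\log n).
\]
This is at least $k$ if we take $c_1=(c_2+1)/\sqrt\e$. Lemma \ref{crit} gives
$C(n,k)\le nD/2+O(n\log n)=\Phi(n,k)+O(n\eta)$.
\end{proof}

In Lemma \ref{top} the error term is $o(k^2)$. Theorem \ref{all} therefore follows from
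(\ref{phi}) and Lemmas \ref{avg}, \ref{middle} and \ref{top}.

\end{document}
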